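\documentclass[a4paper,reqno,12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,geometry,esint}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Optimal bounds and peak decomposition]{Optimal a priori bounds and peak decomposition for the $n$-Laplacian Lane--Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive solutions of $-\Delta_n u=u^p$ with zero Dirichlet data in a smooth bounded domain of $\mathbb R^n$, for large $p$.
With no assumption on the energy or on the shape of the domain, we prove the optimal estimate $p^{n-1}\|u\|_\infty^p\leq Ce^{\frac{n-1}{n}p}$.
Solutions with bounded energy are shown to split into finitely many simple peaks. Their energy is quantized, and the height of each peak is computed up to $o(1/p)$.
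Every number of peaks occurs if the domain has nontrivial homology modulo two.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Lane--Emden problem
\begin{equation}\label{LE}
 -\Delta_n u=u^p,\quad u>0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb R^n$, $n\geq2$, is a smooth bounded connected open set, $p>n-1$ and $\Delta_nu={\rm div}(|\nabla u|^{n-2}\nabla u)$. Solutions are taken in $W^{1,n}_0(\Omega)$. They belong to $C^{1,\alpha}(\overline\Omega)$ and their gradient does not vanish on $\partial\Omega$, see \cite{Lie,Ser,Vaz}.

\medskip

Every exponent is subcritical for $W^{1,n}_0(\Omega)$, and compactness is lost in the limit $p\to\infty$. In this regime the natural energy is
$$
 E(u):=p^{n-1}\int_\Omega|\nabla u|^n=p^{n-1}\int_\Omega u^{p+1},
$$
and the natural length at a point $x$ is $\ell(x):=\big(p^{n-1}u(x)^{p+1-n}\big)^{-1/n}$. Given $x_0\in\Omega$, set $M=u(x_0)$ and $\mu=\ell(x_0)$. The \emph{rescaling of $u$ at $x_0$} is the function $w(y):=p\big(M^{-1}u(x_0+\mu y)-1\big)$. It satisfies
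\begin{equation}\label{resc}
 -\Delta_nw=g_p(w):=\Big(1+\frac wp\Big)^p\leq e^w,\qquad p^{n-1}u^p\,dx=M^{n-1}g_p(w)\,dy .
\end{equation}
Letting $p\to\infty$ leads to the $n$-Liouville equation. Write
$$
 \sigma:=|\partial B_1|,\qquad \beta:=\frac{n^2}{n-1},\qquad c_n:=n\beta^{n-1},\qquad h_n:=\sum_{i=1}^{n-1}\frac1i .
$$
By a theorem of Esposito \cite{Esp}, the only solution of $-\Delta_nU=e^U$ in $\mathbb R^n$ with $U\leq U(0)=0$ and $\int e^U<\infty$ is the bubble
\begin{equation}\label{bubble}
 U(y)=-n\log\Big(1+c_n^{-\frac1{n-1}}|y|^{\frac n{n-1}}\Big),\qquad \int_{\mathbb R^n}e^U=\sigma\beta^{n-1}.
\end{equation}
Note that $U(y)+\beta\log|y|$ increases to $b:=\frac n{n-1}\log c_n$ as $|y|\to\infty$.

\subsection{Two-dimensional results}

For $n=2$ the study of \eqref{LE} with large $p$ started with Ren and Wei \cite{RW1}, who considered least energy solutions. Adimurthi and Grossi \cite{AG} showed that their maximum tends to $\sqrt e$. Solutions with any number of peaks were constructed in non simply connected domains by Esposito, Musso and Pistoia \cite{EMP}.

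General solutions with bounded energy were described by De Marchis, Ianni and Pacella \cite{DIP}. Their conjecture that every peak has height $\sqrt e$ and energy $8\pi e$ was proved in \cite{DGIP} and, independently, by Thizy \cite{Thi}. The heights were then expanded by Grossi, Ianni, Luo and Yan \cite{GILY}. Kamburov and Sirakov \cite{KS} obtained an $L^\infty$ bound, uniform in $p$, for all solutions, and an energy bound in strictly star-shaped domains.

These works use the linearity of the Laplacian through Green's formula, spherical means or a finite-dimensional reduction. For $n\geq3$, Ren and Wei \cite{RW2} proved that least energy solutions stay bounded and have finitely many peaks. Habibi and Takahashi \cite{HT} obtained asymptotic formulae for least energy solutions, also for anisotropic operators. To our knowledge, the uniform bound, the quantization and the existence of solutions with many peaks have remained open for $n\geq3$. We settle these three questions.

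\subsection{An optimal bound for the quasilinear problem}

Our first result applies to all solutions.

\begin{thm}\label{thmA}
There are positive constants $p_0,c,C$, depending only on $\Omega$, such that every solution of \eqref{LE} with $p\geq p_0$ satisfies
\begin{equation}\label{main}
 p^{n-1}\|u\|_\infty^p\leq C\exp\Big(\frac{n-1}n\,p-c\,E(u)^{\frac1{n-1}}\Big).
\end{equation}
In particular, $\|u\|_\infty<e^{\frac{n-1}n}$ for all solutions as soon as $p$ is large.
\end{thm}

Both the rate $e^{\frac{n-1}np}$ and the power $p^{n-1}$ are optimal in every domain, as one sees by applying the next theorem to least energy solutions.

\subsection{Blow-up results for the quasilinear problem}

Set $\Theta:=\sigma(e\beta)^{n-1}$, which is $8\pi e$ when $n=2$.

\begin{thm}\label{thmB}
Let $u_k$ solve \eqref{LE} with $p=p_k\to\infty$ and $\sup_kE(u_k)<\infty$. Along a subsequence there are distinct points $\xi_1,\dots,\xi_N\in\Omega$, $N\geq1$, a radius $\rho>0$ and points $x^i_k\to\xi_i$ such that $M^i_k:=u_k(x^i_k)=\max_{B_\rho(x^i_k)}u_k$ and the following hold.
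\begin{enumerate}\itemsep=4pt
\item[\bf (a)] $E(u_k)\to N\Theta$ and $M^i_k\to e^{\frac{n-1}n}$.
\item[\bf (b)] With $\mu^i_k:=\ell(x^i_k)$, uniformly in $B_\rho(x^i_k)$,
$$
 u_k(x)=M^i_k\Big[1+\frac1{p_k}U\Big(\frac{x-x^i_k}{\mu^i_k}\Big)\Big]+O\Big(\frac1{p_k}\Big).
$$
\item[\bf (c)] $p_ku_k\to\beta e^{\frac{n-1}n}\mathcal G$ in $C^1_{loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_N\})$, where $\mathcal G$ is $n$-harmonic, vanishes on $\partial\Omega$, and $\mathcal G(x)=\log\frac{\varrho_i}{|x-\xi_i|}+o(1)$ as $x\to\xi_i$ for some $\varrho_i>0$. Moreover
\begin{equation}\label{force}
 \int_{\partial B_\rho(\xi_i)}\Big\{|\nabla\mathcal G|^{n-2}\partial_\nu\mathcal G\,\nabla\mathcal G-\frac1n|\nabla\mathcal G|^n\nu\Big\}=0,\qquad i=1,\dots,N.
\end{equation}
\item[\bf (d)] $p_k^{n-1}(M^i_k)^{p_k}e^{-\frac{n-1}np_k}\to c_n\,e^{(n-1)(1+h_n)}\varrho_i^{-n}$.
\end{enumerate}
\end{thm}

For $n=2$ the limit in (d) is $8e^2\varrho_i^{-2}$, in agreement with \cite{GILY}. The two theorems together show that a sequence of solutions has bounded energy if and only if $p^{n-1}\|u\|_\infty^pe^{-\frac{n-1}np}$ stays away from zero. Whether this always happens depends on the domain.

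\begin{cor}\label{corC}
If $x\cdot\nu>0$ on $\partial\Omega$, then $E(u)\leq C$ for all solutions of \eqref{LE} with $p\geq p_0$. Hence Theorem \ref{thmB} applies to every sequence of solutions with $p_k\to\infty$.
\end{cor}

\begin{thm}\label{thmD}
Assume that the reduced homology $\widetilde H_*(\Omega;\mathbb Z_2)$ is not zero. For every $N\geq1$ and all large $p$, problem \eqref{LE} has a solution $u_p$, and $E(u_p)\to N\Theta$ as $p\to\infty$. These solutions have exactly $N$ peaks.
\end{thm}

The difficulty in \eqref{main} and in (b), (d) is that a peak is joined to the rest of the domain by a neck of logarithmic length comparable to $p$. An error $\varepsilon$ in the slope of $w$ along the neck changes $\|u\|_\infty^p$ by a factor $e^{O(\varepsilon p)}$. For (d) the slope is thus needed up to $o(1/p)$.

We reach this precision with the \emph{nonlinear spherical average}, introduced by Esposito and Lucia \cite{EL} for the $n$-Liouville equation. It is the radial function that has the same flux as $w$ through every sphere. They proved that it differs from $w$ by a function of bounded oscillation, and combined this with the Pohozaev identity. In Section \ref{secavg} we follow their idea and show in addition that the oscillation decays from the two ends of the neck. This allows us to compute the slope in Section \ref{secprof}. It also yields, in Section \ref{secsup}, a $\sup+\inf$ inequality in the spirit of \cite{CL,EL} which needs no bound on the mass. Theorem \ref{thmB} is proved in Section \ref{secdec}, and Theorem \ref{thmD} in Section \ref{secex}.

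\medskip

We do not describe the shape of solutions with unbounded energy, and we do not address uniqueness in convex domains.

\section{A priori estimates for the Lane--Emden equation}

\subsection{Some known facts}

The field $a(X):=|X|^{n-2}X$ satisfies
\begin{equation}\label{mono}
\begin{aligned}
 \langle a(X)-a(Y),X-Y\rangle&\geq\tfrac12|Y|^{n-2}|X-Y|^2,\\
 |a(X)-a(Y)|&\leq C(|X|+|Y|)^{n-2}|X-Y| .
\end{aligned}
\end{equation}
We use the following properties of $C^1$ weak solutions of $-\Delta_nv=f$ with $f$ locally bounded.

\begin{enumerate}\itemsep=4pt
\item[\bf (F1)] Local bounds on $v$ and $f$ give local $C^{1,\alpha}$ bounds on $v$, also up to a smooth boundary where $v=0$ \cite{Lie,Tol}. If $v\geq0$ in $B_{2r}$, then \cite{Ser}
$$
 \sup_{B_r}v\leq C\Big(\inf_{B_r}v+\big(r^n\|f\|_{L^\infty(B_{2r})}\big)^{\frac1{n-1}}\Big).
$$
\item[\bf (F2)] If $v\geq0$ and $f\geq0$ in $B_{3r}(x)$, then \cite{KM}
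$$
 v(x)\geq c\int_0^r\Big(\int_{B_t(x)}f\Big)^{\frac1{n-1}}\frac{dt}t .
$$
\item[\bf (F3)] If $f\geq0$ in an annulus, then $m(r):=\min_{\partial B_r}v$ is a concave function of $\log r$, by comparison with the functions $c_1+c_2\log|x|$. If $f\geq0$ in a ball, then also $m(r)=\min_{\overline{B_r}}v$.
\item[\bf (F4)] If $f=G'(v)$, set $T:=a(\nabla v)\otimes\nabla v-\big(\frac1n|\nabla v|^n-G(v)\big)I$. For every smooth bounded $D$ with $v\in C^1(\overline D)$ the Pohozaev identities hold \cite{DMS}:
$$
 \int_{\partial D}T\nu=0,\qquad\int_{\partial D}\langle T\nu,x-x_0\rangle=n\int_DG(v).
$$
\item[\bf (F5)] If $v\geq0$ is $n$-harmonic in a punctured ball and the singularity at $0$ is not removable, then $v=-\gamma\log|x|+O(1)$ and $\nabla v=-\gamma\frac x{|x|^2}+o(\frac1{|x|})$ for some $\gamma>0$ \cite{KV,Ser}.
\item[\bf (F6)] $a(\nabla v)\in W^{1,2}_{loc}$ \cite{CM}.
\end{enumerate}

Testing \eqref{LE} with $u$ gives
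\begin{equation}\label{lam1}
 \|u\|_\infty^{p+1-n}\geq\lambda_1:=\inf\big\{\|\nabla\varphi\|_n^n:\ \varphi\in W^{1,n}_0(\Omega),\ \|\varphi\|_n=1\big\}>0 .
\end{equation}

\subsection{Interior estimates}

A standard point selection shows that each natural length carries a definite amount of mass.

\begin{lm}\label{lmmass}
There is $c_0=c_0(n)>0$ such that, for $p$ large depending on $n$ and $\overline{B_{2\ell(x)}(x)}\subset\Omega$,
$$
 p^{n-1}\int_{B_{2\ell(x)}(x)}u^p\geq c_0\,u(x)^{n-1}.
$$
\end{lm}
\begin{proof}
Let $x'$ maximize $(2\ell(x)-|x'-x|)/\ell(x')$ over $\overline{B_{2\ell(x)}(x)}$. The maximum is at least $2$. Hence $u(x')\geq u(x)$, the ball $B_{\ell(x')}(x')$ lies in $B_{2\ell(x)}(x)$, and $\ell\geq\ell(x')/2$ on it. The rescaling $w$ at $x'$ thus satisfies $w(0)=0$, $w\leq C$ and $g_p(w)\leq C$ in $B_1$. By (F1), applied to $C-w$, we have $w\geq-C$ in $B_{1/2}$. The claim follows from \eqref{resc}.
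\end{proof}

\subsection{Boundary estimates}

We adapt the Kelvin transform argument of de Figueiredo, Lions and Nussbaum \cite{FLN}. The degeneracy of $\Delta_n$ is handled, as in Damascelli and Sciunzi \cite{DS}, by a weighted Poincar\'e inequality. We include a proof of the version we need.

\begin{lm}\label{lmpoin}
Let $u$ solve \eqref{LE} and let $\varepsilon>0$. There is $m_0=m_0(u,\varepsilon)>0$ such that
$$
 \|\varphi\|_2\leq\varepsilon\|\varphi\|_*,\qquad\|\varphi\|_*^2:=\int_\Omega|\nabla u|^{n-2}|\nabla\varphi|^2,
$$
for every Lipschitz function $\varphi$ with $\varphi=0$ on $\partial\Omega$ and $|\{\varphi\neq0\}|\leq m_0$.
\end{lm}
\begin{proof}
The set $Z=\{\nabla u=0\}$ is compact in $\Omega$, so there is $c_1>0$ such that $u^p\geq c_1$ on $\{|\nabla u|<\theta\}$ for all small $\theta$. Choose smooth functions $\eta_1,\eta_2$ with values in $[0,1]$ as follows: $\eta_1$ is supported in $\{|\nabla u|<\theta\}$ and equals $1$ near $Z$, while $\eta_2$ vanishes near $Z$ and equals $1$ on the support of $1-\eta_1$. Testing \eqref{LE} with $(\eta_1\varphi)^2$ gives
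$$
 c_1\|\eta_1\varphi\|_2^2\leq2\theta^{\frac n2}\|\eta_1\varphi\|_2\|\eta_1\varphi\|_*,
 \qquad\hbox{so}\qquad
 \|\varphi\|_2\leq\frac{2\theta^{\frac n2}}{c_1}\|\varphi\|_*+C_\theta\|\eta_2\varphi\|_2 .
$$
Since $|\nabla u|$ is bounded below on the support of $\eta_2$, the Faber--Krahn inequality gives
$$
 \|\eta_2\varphi\|_2\leq Cm_0^{\frac1n}\|\nabla(\eta_2\varphi)\|_2\leq C_\theta m_0^{\frac1n}\big(\|\varphi\|_*+\|\varphi\|_2\big).
$$
It remains to choose first $\theta$ and then $m_0$ small.
\end{proof}

Let $d$ be the signed distance from $\partial\Omega$, positive in $\Omega$.

\begin{pro}\label{probd}
There is $\delta=\delta(\Omega)>0$ with the following property. For each $x\in\Omega$ with $d(x)\leq\delta$ there is a ball $B\subset\{d>\delta\}$ of radius $\delta/2$ such that $u(x)\leq\inf_Bu$ for every solution of \eqref{LE}.
\end{pro}
\begin{proof}
Fix $r_0>0$ such that $d$ is smooth and $|D^2d|\leq\frac1{16r_0}$ on $\{|d|\leq8r_0\}$. Let $z$ satisfy $-2r_0\leq d(z)\leq-r_0$. By Taylor's formula,
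$$
 \nabla d(x)\cdot(x-z)\geq d(x)-d(z)-\frac{r_0}2>0\qquad\hbox{for }x\in\overline\Omega\cap\overline{B_{4r_0}(z)} .
$$
So a ray from $z$ that enters $\Omega$ stays there until it leaves $B_{4r_0}(z)$. Therefore, for $r_0\leq\lambda\leq2r_0$, the inversion $x\mapsto x^\lambda$ in $\partial B_\lambda(z)$ maps $\Sigma_\lambda:=\Omega\cap B_\lambda(z)$ into $\Omega$. By conformal invariance, $u_\lambda(x):=u(x^\lambda)$ solves
\begin{equation}\label{kelvin}
 -\Delta_nu_\lambda=\Big(\frac\lambda{|x-z|}\Big)^{2n}u_\lambda^p>u_\lambda^p\quad\hbox{ in }\Sigma_\lambda .
\end{equation}

\medskip
{\bf Claim:} $u\leq u_\lambda$ in $\Sigma_\lambda$ for all $\lambda\in[r_0,2r_0]$.

\smallskip
Let $\omega(\lambda):=|\{x\in\Sigma_\lambda:u>u_\lambda\}|$. The function $\varphi=(u-u_\lambda)_+$ vanishes on $\partial\Sigma_\lambda$, and we extend it by zero. Testing the difference of \eqref{LE} and \eqref{kelvin} with $\varphi$ and using \eqref{mono}, we find $\frac12\|\varphi\|_*^2\leq p\|u\|_\infty^{p-1}\|\varphi\|_2^2$. By Lemma \ref{lmpoin}, either $\omega(\lambda)=0$ or $\omega(\lambda)\geq m_0$, with $m_0>0$ independent of $\lambda$.

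Almost everywhere on $\{u=u_\lambda\}$ we have $a(\nabla u)=a(\nabla u_\lambda)$, and then $\Delta_nu=\Delta_nu_\lambda$ by (F6). The strict inequality in \eqref{kelvin} shows that this set has measure zero. So $\omega$ is continuous, by dominated convergence. Since $\omega(r_0)=0$, the claim follows.

\medskip
By the claim, $u$ is nondecreasing along the rays from $z$ inside $\Omega\cap B_{2r_0}(z)$. Now let $\delta=r_0/8$ and $0<d(x)\leq\delta$. For any unit vector $\mathbf e$ with $\mathbf e\cdot\nabla d(x)\geq\frac78$, Taylor's formula shows that $z=x-\frac32r_0\mathbf e$ is an admissible center. Hence $u(x+t\mathbf e)\geq u(x)$ for $0\leq t\leq4\delta$. These points cover the ball $B=B_{\delta/2}(x+2\delta\nabla d(x))$.
\end{proof}

\begin{cor}\label{corbd}
Every solution of \eqref{LE} attains its maximum at some point of $\{d\geq\delta\}$, and for some $c=c(\Omega)>0$
\begin{equation}\label{lowbd}
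 u\geq c\Big(\int_\Omega u^p\Big)^{\frac1{n-1}}\quad\hbox{ on }\{d\geq\delta/2\}.
\end{equation}
\end{cor}
\begin{proof}
The first statement is clear. Proposition \ref{probd} also gives $\int_\Omega u^p\leq C\int_{\{d\geq\delta\}}u^p$. Fix a finite cover of $\{d\geq\delta\}$ by balls of radius $\delta/20$ centered in this set. One of them, say $B$, carries a fixed fraction of $\int_\Omega u^p$, and (F2) gives the bound \eqref{lowbd} on $B$. We then compare $u$ with the $n$-capacitary potential of $\overline B$ in $\Omega$. This is one of finitely many fixed functions, all continuous and positive in $\Omega$.
\end{proof}

\section{Nonlinear spherical average on long necks}\label{secavg}

Let $w\in C^1(\overline{B_R})$ solve $-\Delta_nw=f$, with $f\geq0$ continuous. We denote the usual spherical mean by a bar. Following \cite{EL}, the nonlinear spherical average $\tilde w$ is the radial solution of $-\Delta_n\tilde w=\bar f$ with $\tilde w(R)=\bar w(R)$. Explicitly,
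\begin{equation}\label{alpha}
 r\tilde w'(r)=-\alpha(r),\qquad\alpha(r):=\Big(\frac1\sigma\int_{B_r}f\Big)^{\frac1{n-1}} .
\end{equation}
Its key property is that $X:=a(\nabla w)-a(\nabla\tilde w)$ has no flux:
\begin{equation}\label{zeroflux}
 \int_{\partial B_r}X\cdot\nu=0\qquad\hbox{for all }0<r\leq R .
\end{equation}
Set $\psi:=w-\tilde w$ and $Q(r):=r^2\fint_{\partial B_r}|\nabla\psi|^2$.

\begin{thm}\label{thmneck}
Assume that $R>1$, $\alpha(1)\geq1/\Lambda$ and
$$
 |y||\nabla w|\leq\Lambda,\qquad f\leq\Lambda|y|^{-n-1}\qquad\hbox{for }1\leq|y|\leq R .
$$
There are $C,\kappa>0$, depending only on $n$ and $\Lambda$, such that for $1\leq L\leq\sqrt R$
\begin{equation}\label{neck1}
 \int_L^{R/L}Q(r)\frac{dr}r+\osc_{L\leq|y|\leq R/L}(w-\tilde w)\leq CL^{-\kappa},
\end{equation}
and for $1\leq r\leq R$
\begin{equation}\label{neck2}
 \Big|r\int_{\partial B_r}\Big\{|\nabla w|^{n-2}(\partial_\nu w)^2-\frac1n|\nabla w|^n\Big\}-\frac{n-1}n\sigma\alpha(r)^n\Big|\leq CQ(r).
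\end{equation}
\end{thm}
\begin{proof}
By the divergence theorem, $1/\Lambda\leq\alpha\leq\Lambda$ on $[1,R]$. Hence $Q\leq C$, and \eqref{mono} gives
$$
 X\cdot\nabla\psi\geq c|y|^{2-n}|\nabla\psi|^2,\qquad|X|\leq C|y|^{2-n}|\nabla\psi| .
$$

\medskip
{\bf Step 1: decay of $Q$.}
We test $-{\rm div}X=f-\bar f$ with $\psi$ on $A=\{r_1<|y|<r_2\}$, where $1\leq r_1<r_2\leq R$. Both $f-\bar f$ and $X\cdot\nu$ have zero mean on spheres, so $\psi$ can be replaced on the right by $\psi-\bar\psi=w-\bar w$:
$$
 \int_AX\cdot\nabla\psi=\int_A(f-\bar f)(w-\bar w)+\int_{\partial A}(\psi-\bar\psi)\,X\cdot\nu .
$$
Since $|w-\bar w|\leq\pi\Lambda$, the first term is at most $C/r_1$. By the Poincar\'e inequality on spheres, the second is at most $C(Q(r_1)+Q(r_2))$. Thus $D(t):=\int_{e^t}^{Re^{-t}}Q\,\frac{dr}r$ satisfies
$$
 D(0)\leq C,\qquad D(t)\leq C_1\big(-D'(t)+e^{-t}\big)\quad\hbox{ for }0\leq t\leq\tfrac12\log R ,
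$$
where we may take $C_1\geq2$. Integration gives $D(t)\leq Ce^{-t/C_1}$, which is the first bound in \eqref{neck1}.

\medskip
{\bf Step 2: the radial mode is quadratically small.}
Let $\Phi$ be continuous on $\mathbb R^n$ and smooth away from $0$. For $|Y|\leq\Lambda$ and $1/\Lambda\leq|Y_0|\leq\Lambda$ we have
\begin{equation}\label{taylor}
 \Phi(Y)=\Phi(Y_0)+\nabla\Phi(Y_0)\cdot(Y-Y_0)+O(|Y-Y_0|^2).
\end{equation}
On $\partial B_r$ take $Y=r\nabla w$, $Y_0=-\alpha(r)\nu$ and $\Phi(Y)=a(Y)\cdot\nu$. Then $\nabla\Phi(Y_0)=(n-1)\alpha^{n-2}\nu$. Averaging \eqref{taylor} and using \eqref{zeroflux}, we get
\begin{equation}\label{drift}
 |r\bar\psi'(r)|\leq CQ(r).
\end{equation}
Next take $\Phi(Y)=|Y|^{n-2}(Y\cdot\nu)^2-\frac1n|Y|^n$. Now $\Phi(Y_0)=\frac{n-1}n\alpha^n$ and $\nabla\Phi(Y_0)=-(n-1)\alpha^{n-1}\nu$. So \eqref{neck2} follows from \eqref{taylor} and \eqref{drift}.

\medskip
{\bf Step 3: oscillation.}
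By \eqref{drift} and Step 1, the oscillation of $\bar\psi$ on $[L,R/L]$ is at most $CL^{-1/C_1}$. It remains to bound $w-\bar w$, and we may assume $L\geq2$. Let $L\leq r\leq R/L$. By Step 1 and the Poincar\'e inequality, the mean of $|w-\bar w|^2$ over $\{r/2<|y|<2r\}$ is at most $CL^{-1/C_1}$. On this annulus $|\nabla(w-\bar w)|\leq C/r$. Hence $|w-\bar w|\leq CL^{-1/((n+2)C_1)}$ on $\partial B_r$.
\end{proof}

\section{Asymptotic profile of an isolated peak}\label{secprof}

We now compute the slope along a neck. With the substitution $t=e^{U/n}$, the probability measure $e^Udy/\int e^U$ becomes $(n-1)(1-t)^{n-2}dt$ on $(0,1)$. Therefore
\begin{equation}\label{tau}
 \int_{\mathbb R^n}(U-1)e^U=-\tau\sigma\beta^{n-1},\qquad\tau:=1+nh_n .
\end{equation}

\begin{pro}\label{proprof}
Let $p_k,R_k\to\infty$, and let $w_k$ solve $-\Delta_nw_k=g_{p_k}(w_k)$ with $-p_k<w_k\leq0$ in $\overline{B_{R_k}}$. Assume that $w_k\to U$ in $C^1_{loc}(\mathbb R^n)$ and that $|y||\nabla w_k|\leq\Lambda$ in $\overline{B_{R_k}}$. Then
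\begin{equation}\label{expan}
 \lim_{L\to\infty}\ \limsup_{k\to\infty}\ \sup_{|y|\leq R_k/L}\Big|w_k(y)-U(y)-\frac{\beta\tau}{p_k}\log^+|y|\Big|=0 .
\end{equation}
Moreover $\log R_k=O(p_k)$ and $|w_k-U|\leq C$ in $B_{R_k}$.
\end{pro}
\begin{proof}
We drop the index $k$. Since $\beta>n+1$, there is $L_0$ with $U(2L_0)-U(L_0)<-(n+1)\log2$. For $k$ large the same inequality holds for $m(r)=\min_{\partial B_r}w$. By (F3) and the gradient bound,
\begin{equation}\label{decay}
 w(y)\leq m(|y|)+\pi\Lambda\leq-(n+1)\log|y|+C\qquad\hbox{for }1\leq|y|\leq R .
\end{equation}
As $w>-p$, this gives $\log R=O(p)$. It also gives $g_p(w)\leq C|y|^{-n-1}$, so Theorem \ref{thmneck} applies with uniform constants. Setting $\alpha_*:=\alpha(R)$, we have $\alpha_*\to\beta$ and
\begin{equation}\label{alphatail}
 0\leq\alpha_*-\alpha(r)\leq C/r\qquad\hbox{for }1\leq r\leq R .
\end{equation}

By \eqref{neck1} there is $r\in[R^{1/3},R^{2/3}]$ with $Q(r)\leq CR^{-\kappa/3}$. We apply (F4) on $B_r$ with the primitive
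$$
 G(w)=\Big(1+\frac{w-1}{p+1}\Big)g_p(w),\qquad0\leq G(w)\leq g_p(w).
$$
By \eqref{neck2}, \eqref{decay} and \eqref{alphatail}, for some $\kappa'>0$,
$$
 n\int_{B_R}G(w)=\frac{n-1}n\sigma\alpha_*^n+O(R^{-\kappa'}).
$$
On the other hand, \eqref{tau}, \eqref{decay} and dominated convergence give
$$
 \int_{B_R}G(w)=\sigma\alpha_*^{n-1}\Big(1-\frac{\tau+o(1)}p\Big).
$$
Comparing the two formulas, we obtain the slope:
\begin{equation}\label{slope}
 \alpha_*=\beta\Big(1-\frac{\tau+o(1)}p\Big)+O(R^{-\kappa'}).
\end{equation}

Fix $L\geq1$; we may assume $\kappa\leq1$. On $B_L$ we have $w-U\to0$. For $L\leq|y|\leq R/L$, formulas \eqref{alpha}, \eqref{neck1} and \eqref{alphatail} give
$$
 w(y)=U(L)-\alpha_*\log\frac{|y|}L+O(L^{-\kappa})+o(1),
$$
while $U(y)=U(L)-\beta\log\frac{|y|}L+O(L^{-1})$. Since $\log R=O(p)$ and $R^{-\kappa'}\log R\to0$, \eqref{expan} follows from \eqref{slope}. The last claim follows from \eqref{expan} with $L$ fixed and from the gradient bound.
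\end{proof}

\section{An optimal $\sup+\inf$ inequality}\label{secsup}

In this section no bound on the energy is assumed. We follow the solution up to the first radius where it departs from the bubble, a device used for Yamabe type equations by Druet \cite{Dru}.

\begin{pro}\label{prosup}
There are $p_0,C$, depending only on $\Omega$, with the following property. If $u$ solves \eqref{LE} with $p\geq p_0$, and $M=u(x_0)=\|u\|_\infty$ with $d(x_0)\geq\delta$, then
\begin{equation}\label{supinf}
 \frac n{n-1}\log\big(p^{n-1}M^{p+1-n}\big)+\frac pM\min_{\partial B_{\delta/2}(x_0)}u\leq p+C .
\end{equation}
\end{pro}
\begin{proof}
Suppose that \eqref{supinf} fails along a sequence, with $p_k\to\infty$ and constants tending to infinity. Let $w_k\leq0$ be the rescaling of $u_k$ at the maximum point $x_k$, and set
$$
 S_k:=\frac\delta{2\mu_k},\qquad m_k(r):=\min_{\partial B_r}w_k,\qquad\phi_k(r):=m_k(r)+\beta\log r .
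$$
By \eqref{lam1} we have $S_k\to\infty$, and our assumption reads $\phi_k(S_k)\to+\infty$. By (F3), $\phi_k$ is concave in $\log r$. We pass to subsequences freely.

\medskip
{\bf Claim 1:} $w_k\to U$ in $C^1_{loc}(\mathbb R^n)$, and $w_k\geq U-o(1)$ uniformly in $B_{S_k}$.

\smallskip
By (F1), $w_k\to W$ in $C^1_{loc}$, where $-\Delta_nW=e^W$ and $W\leq W(0)=0$. For fixed $L$ and large $k$, concavity gives
\begin{equation}\label{phimono}
 \phi_k(r)\geq\min\{\phi_k(L),\phi_k(S_k)\}=\phi_k(L)\qquad\hbox{for }L\leq r\leq S_k .
\end{equation}
So $m(r):=\min_{\partial B_r}W$ satisfies $m(r)-m(10r)\leq\beta\log10$. Apply (F2), with radius $3r$, to $W-m(10r)$ at a minimum point of $W$ on $\partial B_r$. This bounds $\int_{B_r}e^W$ independently of $r$, so $W=U$. For $L\leq|y|\leq S_k$, \eqref{phimono} gives $w_k(y)\geq U(y)-b+\phi_k(L)$. Since $\lim_L\lim_k\phi_k(L)=b$, the claim follows.

\medskip
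Let $R_k\leq S_k$ be the largest radius such that $w_k\leq U+1$ in $B_{R_k}$. By Claim 1, $R_k\to\infty$.

\medskip
{\bf Claim 2:} $\log R_k=o(p_k)$ and $R_k/S_k\to0$.

\smallskip
Since $m_k(2)-m_k(1)\to U(2)-U(1)<0$, concavity gives $-p_k\leq m_k(S_k)\leq-c\log S_k$. So $\log S_k=O(p_k)$. Using concavity again,
$$
 \phi_k(S_k)\leq\phi_k(1)+\frac{\log S_k}{\log R_k}\big(\phi_k(R_k)-\phi_k(1)\big)\leq C\,\frac{\log S_k}{\log R_k}.
$$
The left-hand side diverges, hence $\log R_k=o(\log S_k)$, and the claim follows.

\medskip
We now look at the scale $R_k$. Set
$$
 V_k(z):=w_k(R_kz)+\beta\log R_k-b,\qquad-\Delta_nV_k=f_k:=R_k^ng_{p_k}(w_k(R_kz)).
$$
By Claims 1 and 2, $V_k\geq-\beta\log|z|-o(1)$ on compact subsets of $\mathbb R^n\setminus\{0\}$. Since $R_k<S_k$, there are points $z_k\to z_0$ on $\partial B_1$ with $V_k(z_k)\to1$.

\medskip
{\bf Claim 3:} $V_k\to-\beta\log|z|$ locally uniformly in $B_1\setminus\{0\}$.

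\smallskip
In $B_{R_k}$ we have $|w_k-U|\leq1$ and $g_{p_k}(w_k)\leq C|y|^{-\beta}$. By (F1), $|y||\nabla w_k|\leq C$ in $B_{R_k/2}$, and $V_k\to V$ in $C^1_{loc}(B_1\setminus\{0\})$, where $V$ is $n$-harmonic. The function $H:=V+\beta\log|z|$ is nonnegative. Proposition \ref{proprof} and Claim 2 show that $H(z)\to0$ as $z\to0$.

Thus $\min_{\partial B_s}H$ is concave in $\log s$, nonnegative, and tends to $0$ as $s\to0$. It must vanish identically, so $H$ has a zero. Near any zero of $H$, both $\nabla V$ and $\nabla\log|z|$ are nonzero, and $H$ solves a linear uniformly elliptic equation. By the strong maximum principle the zero set is open, and so $H\equiv0$.

\medskip
{\bf Claim 4:} $f_k$ is bounded in a neighborhood of $z_0$.

\smallskip
Otherwise $f_k(z_k')\to\infty$ for some $z'_k\to z_0$. Let $x'_k=x_k+\mu_kR_kz'_k$. By Claims 1 and 2, $w_k(R_kz'_k)=o(p_k)$, that is, $u_k(x'_k)/M_k\to1$. Since
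$$
 f_k(z'_k)=\Big(\frac{\mu_kR_k}{\ell(x'_k)}\Big)^n\Big(\frac{u_k(x'_k)}{M_k}\Big)^{n-1},
$$
we have $\ell(x'_k)=o(\mu_kR_k)$. Lemma \ref{lmmass} and \eqref{resc} give $\liminf_k\int_{B_s(z_0)}f_k\geq c_0$ for every $s>0$. Now apply (F2), with radius $1/8$, to the function $V_k+C$, which is nonnegative in $B_{1/2}(z_0)$. For small $s$ we obtain
$$
 \lim_{k\to\infty}V_k((1-s)z_0)+C\geq c\int_{2s}^{1/8}\frac{dt}t .
$$
As $s\to0$ this contradicts Claim 3.

\medskip
Near $z_0$ the functions $V_k$ are bounded below, $f_k$ is bounded, and $V_k(z_k)\to1$. By (F1), the $V_k$ are equicontinuous near $z_0$. Claim 3 then forces $V_k(z_k)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Corollary \ref{corbd} we may apply Proposition \ref{prosup}. Dropping the second term in \eqref{supinf} gives $M\leq C$. Then \eqref{lowbd} yields
$$
 \frac pM\min_{\partial B_{\delta/2}(x_0)}u\geq c\Big(p^{n-1}\int_\Omega u^p\Big)^{\frac1{n-1}}\geq c'E(u)^{\frac1{n-1}} .
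$$
Inserting this in \eqref{supinf} and using $M^{n-1}\leq C$, we get \eqref{main}. The last statement follows as soon as $p^{n-1}$ exceeds the constant $C$ in \eqref{main}.
\end{proof}

\section{Peak decomposition under an energy bound}\label{secdec}

Let $u_k$ be as in Theorem \ref{thmB}. By Theorem \ref{thmA}, $u_k\leq C$. Set
$$
 v_k:=p_ku_k,\qquad-\Delta_nv_k=F_k:=p_k^{n-1}u_k^{p_k}=\ell^{-n}u_k^{n-1}.
$$
By H\"older's inequality $F_k$ is bounded in $L^1(\Omega)$. Hence so is $v_k$, by the estimates of Boccardo and Gallou\"et \cite{BG} for $L^1$ data. Along a subsequence, $F_k\,dx$ converges weakly to a measure $\mathfrak m$ on $\overline\Omega$. We will use the following consequence of the definition of $\ell$:
\begin{equation}\label{height}
 \ell(x_k)\leq C\quad\Longrightarrow\quad\liminf_{k\to\infty}u_k(x_k)\geq1 .
\end{equation}

\begin{lm}\label{lmS}
The set $\mathcal S:=\{x:\mathfrak m(\{x\})\geq c_0/2\}$ is a finite nonempty subset of $\Omega$. Along a subsequence, $F_k\to0$ locally uniformly in $\overline\Omega\setminus\mathcal S$, and $v_k\to v$ in $C^1_{loc}(\overline\Omega\setminus\mathcal S)$, where $v\geq0$ is $n$-harmonic.
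\end{lm}
\begin{proof}
Wherever $v_k\leq C$ we have $F_k\leq p_k^{n-1}(C/p_k)^{p_k}\to0$. By Proposition \ref{probd} and the $L^1$ bound, this is the case on $\{d\leq\delta\}$.

Let $x\in\Omega\setminus\mathcal S$, and choose $r$ with $\overline{B_{3r}(x)}\subset\Omega$ and $\mathfrak m(\overline{B_{3r}(x)})<c_0/2$. By Lemma \ref{lmmass} and \eqref{height}, $\ell>r$ in $B_r(x)$ for $k$ large. So $F_k\leq C$ there, and (F1) with the $L^1$ bound gives $v_k\leq C$ in $B_{r/2}(x)$. The convergence follows from (F1).

Finally, $\ell\to0$ at the maximum points of $u_k$ by \eqref{lam1}, so $\mathcal S\neq\emptyset$.
\end{proof}

Write $\mathcal S=\{\xi_1,\dots,\xi_N\}$ and fix $\rho$ so that the balls $\overline{B_{4\rho}(\xi_i)}$ are disjoint and contained in $\Omega$. Consider one point $\xi=\xi_i$. Let $x_k$ be a maximum point of $u_k$ on $\overline{B_{4\rho}(\xi)}$, with $M_k=u_k(x_k)$, $\mu_k=\ell(x_k)$ and rescaling $w_k$.

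Since $\mathfrak m$ has an atom at $\xi$, $F_k$ is unbounded near $\xi$. Hence $\mu_k\to0$ and $x_k\to\xi$, and we may assume $M_k\to M\geq1$. By (F1), the bound on the mass and the classification \eqref{bubble}, $w_k\to U$ in $C^1_{loc}(\mathbb R^n)$.

We first show that this bubble carries the whole mass of the atom. The argument is of the kind used in \cite{DIP,EM}.

\begin{lm}\label{lmsimple}
We have $\mathfrak m(\{\xi\})=\sigma(\beta M)^{n-1}$, and $|y||\nabla w_k|\leq C$ for $|y|\leq\rho/\mu_k$.
\end{lm}
\begin{proof}
The flux of $v$ around $\xi$ is $\mathfrak m(\{\xi\})>0$. So (F5) applies to $v$, and $\mathfrak m(\{\xi\})=\sigma\gamma^{n-1}$. By \eqref{resc} and \eqref{bubble}, $\gamma\geq\beta M$. Applying (F4) to $v_k$ on $B_r(\xi)$, with $G(v_k)=\frac{p_k}{p_k+1}u_kF_k$, we find
$$
 r\int_{\partial B_r(\xi)}\Big\{|\nabla v|^{n-2}(\partial_\nu v)^2-\frac1n|\nabla v|^n\Big\}=\lim_{k\to\infty}n\int_{B_r(\xi)}u_kF_k\leq nM\sigma\gamma^{n-1}.
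$$
As $r\to0$ the left-hand side tends to $\frac{n-1}n\sigma\gamma^n$. Hence $\gamma=\beta M$, and
\begin{equation}\label{nomass}
 \lim_{L\to\infty}\lim_{k\to\infty}\int_{\{L\mu_k<|x-x_k|<3\rho\}}F_k=0 .
\end{equation}

We claim that $|x-x_k|\leq C\ell(x)$ in $B_{2\rho}(x_k)$. If not, there are points $x'_k$ in this ball with $\mu_k\leq\ell(x'_k)=o(|x'_k-x_k|)$. Then Lemma \ref{lmmass} and \eqref{height} contradict \eqref{nomass}. Consequently $|y|^ng_{p_k}(w_k)\leq C$ for $|y|\leq2\rho/\mu_k$.

Let $m_k(r)=\min_{\partial B_r}w_k$. By Lemma \ref{lmS}, $m_k(r)-m_k(2r)\leq C$ for $r=\rho/\mu_k$. By (F3) the same bound holds for all smaller $r$. We apply (F1) to the nonnegative function $w_k-m_k(2r)$ on $\{r/2<|y|<2r\}$. It shows that this function is bounded on $\{3r/4\leq|y|\leq3r/2\}$, and then that $|\nabla w_k|\leq C/r$ on $\partial B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
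By Lemma \ref{lmsimple}, Proposition \ref{proprof} applies with $R_k=\rho/\mu_k$. This gives (b). Now set
$$
 t_k:=\beta\log\frac1{\mu_k}=\frac n{n-1}\log\big(p_k^{n-1}M_k^{p_k+1-n}\big).
$$
Fix $x\neq\xi$ close to $\xi$ and evaluate \eqref{expan} at $y=(x-x_k)/\mu_k$, where $w_k(y)=v_k(x)/M_k-p_k$. We obtain
$$
 \lim_{x\to\xi}\ \limsup_{k\to\infty}\Big|t_k-p_k-\frac{\tau t_k}{p_k}-b+\frac{v(x)}M+\beta\log|x-\xi|\Big|=0 .
$$
This shows first that $t_k-p_k$ is bounded, so that $M=e^{\frac{n-1}n}$. Next, the terms depending on $k$ and those depending on $x$ are separated, so both converge. Thus there is $\varrho_i>0$ such that
$$
 \lim_{x\to\xi}\Big(\frac{v(x)}{\beta M}+\log|x-\xi|\Big)=\log\varrho_i,\qquad t_k-p_k\to b+\tau-\beta\log\varrho_i .
$$
The first limit gives (c) with $\mathcal G=v/(\beta M)$. Identity \eqref{force} is the limit of the first identity in (F4). The second limit reads
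$$
 p_k^{n-1}M_k^{p_k+1-n}e^{-\frac{n-1}np_k}\to c_ne^{\frac{n-1}n\tau}\varrho_i^{-n}.
$$
Multiplying by $M_k^{n-1}$ and using $\tau+n-1=n(1+h_n)$, we get (d). Finally, by Lemma \ref{lmS} and \eqref{nomass},
$$
 E(u_k)=\int_\Omega u_kF_k\to NM^n\sigma\beta^{n-1}=N\Theta,
$$
which completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We argue as in \cite{KS}. By (F4) and H\"older's inequality,
$$
 \frac n{p+1}\int_\Omega u^{p+1}=\frac{n-1}n\int_{\partial\Omega}|\nabla u|^n\,x\cdot\nu\geq c\Big(\int_{\partial\Omega}|\nabla u|^{n-1}\Big)^{\frac n{n-1}}=c\Big(\int_\Omega u^p\Big)^{\frac n{n-1}}.
$$
Since $u\leq C$ by Theorem \ref{thmA}, this gives $p^{n-1}\int_\Omega u^p\leq C$, and then $E(u)\leq C$.
\end{proof}

\section{Solutions with any number of peaks}\label{secex}

We combine Theorem \ref{thmB} with the barycenter method of \cite{BC,DM}, which was applied to the quasilinear mean field equation in \cite{EM}. Consider
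$$
 J(u):=p^{n-1}\int_\Omega|\nabla u|^n\qquad\hbox{on}\qquad\mathcal M:=\{u\in W^{1,n}_0(\Omega):\|u_+\|_{p+1}=1\}.
$$
As $p$ is subcritical, $J$ satisfies the Palais--Smale condition. A critical point $u$ is positive and solves $-\Delta_nu=\lambda u^p$ with $\lambda=p^{1-n}J(u)$. Hence $\lambda^{1/(p+1-n)}u$ solves \eqref{LE}, with energy
\begin{equation}\label{EJ}
 E=J(u)\big(p^{1-n}J(u)\big)^{\frac n{p+1-n}} .
\end{equation}

For fixed $r>0$, the function $\phi=\min\{1,\frac\beta p\log^+\frac r{|x|}\}$ satisfies $p^{n-1}\|\nabla\phi\|_n^n=\sigma\beta^{n-1}$ and $\|\phi\|_{p+1}^n\geq e^{1-n}-o(1)$. By density there are functions $\phi_p\in C_c^\infty(B_r)$ with
\begin{equation}\label{test}
 \phi_p\geq0,\qquad\|\phi_p\|_{p+1}=1,\qquad p^{n-1}\|\nabla\phi_p\|_n^n\leq\Theta+o(1).
\end{equation}
Applying Theorem \ref{thmB} and \eqref{EJ} to the minimizers of $J$, we recover the limit found in \cite{RW2}:
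\begin{equation}\label{sob}
 \min_{\mathcal M}J\to\Theta\qquad\hbox{as }p\to\infty .
\end{equation}
This proves Theorem \ref{thmD} for $N=1$, in any domain.

Let $\mathcal P$ be the compact space of probability measures on $\overline\Omega$, with the Kantorovich--Rubinstein distance. For a compact set $K$, let $\mathcal B_N(K)$ be the set of probability measures supported on at most $N$ points of $K$. Write $\mathcal B_N=\mathcal B_N(\overline\Omega)$, and define $\Psi:\mathcal M\to\mathcal P$ by $\Psi(u)=u_+^{p+1}dx$.

\begin{lm}\label{lmconc}
Let $N\geq1$ and let $\mathcal O$ be a neighborhood of $\mathcal B_N$ in $\mathcal P$. For $p$ large, $\Psi$ maps $\{J\leq(N+\frac12)\Theta\}$ into $\mathcal O$.
\end{lm}
\begin{proof}
Otherwise there are $p_k\to\infty$ and $u_k$ with $J(u_k)\leq(N+\frac12)\Theta$ such that $\Psi(u_k)$ converges to a measure whose support contains $N+1$ distinct points. Take cut-off functions $0\leq\eta_i\leq1$ with disjoint supports, each equal to $1$ near one of these points. Set $u'_k:=(u_k-p_k^{-1/4})_+$. Then $\|\eta_iu'_k\|_{p_k+1}\geq1-o(1)$.

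The sequence $p_k^{(n-1)/n}u_k$ is bounded in $L^{2n}$, and $p_k^{(n-1)/n-1/4}\to\infty$. Hence $p_k^{n-1}\|u'_k\|_n^n\to0$. By \eqref{sob},
$$
 (N+1)\Theta-o(1)\leq\sum_{i=1}^{N+1}p_k^{n-1}\|\nabla(\eta_iu'_k)\|_n^n\leq J(u_k)+o(1),
$$
a contradiction.
\end{proof}

\begin{lm}\label{lmtop}
The set $\mathcal B_N$ is a neighborhood retract of $\mathcal P$. If $\widetilde H_*(\Omega;\mathbb Z_2)\neq0$, then $\mathcal B_N$ is not contractible.
\end{lm}
\begin{proof}
The set $\overline\Omega$ is homeomorphic to a finite polyhedron $K$. The moments of order at most $2N$ map $\mathcal B_N(K)$ homeomorphically onto a compact semialgebraic set. So $\mathcal B_N$ is triangulable, and hence an absolute neighborhood retract.

Let $Y$ be the suspension of $K$ and $SP^NY$ its $N$-th symmetric product. By Kallel and Karoui \cite{KK}, the suspension of $\mathcal B_N(K)$ is homotopy equivalent to $SP^NY/SP^{N-1}Y$. If $\mathcal B_N$ were contractible, $SP^NY$ and $SP^{N-1}Y$ would therefore have the same homology.

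By Dold \cite{Dold}, the homology modulo two of these spaces depends only on that of $Y$. So we may replace $Y$ by a finite wedge of spheres, whose top dimension $q$ is at least $2$. Then $SP^{N-1}Y$ has dimension $(N-1)q$. But $SP^NY$ retracts onto $SP^N\mathbb S^q$, which is a closed pseudomanifold of dimension $Nq$ and so has a fundamental class modulo two. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $N\geq2$ and $I:=[(N-\frac12)\Theta,(N+\frac12)\Theta]$. By \eqref{EJ} and Theorem \ref{thmB}, it is enough to show that $J$ has a critical value in $I$ for all large $p$.

Choose retractions $\Pi:\mathcal O\to\mathcal B_N$ and $\Pi':\mathcal O'\to\mathcal B_{N-1}$ of open neighborhoods in $\mathcal P$. Shrinking $\mathcal O'$, we may assume that the segment from $\zeta$ to $\Pi'\zeta$ lies in $\mathcal O$ for all $\zeta\in\mathcal O'$. Fix $r$ so small that $\mathcal O$ contains the $2r$-neighborhood of $\mathcal B_N$ and that $K:=\{d\geq r\}$ is a deformation retract of $\overline\Omega$.

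For $\zeta=\sum_it_i\delta_{x_i}\in\mathcal B_N(K)$, with $\phi_p$ as in \eqref{test}, set
$$
 u_\zeta:=\Big(\sum_it_i\,\phi_p(\cdot-x_i)^{p+1}\Big)^{\frac1{p+1}}\in\mathcal M .
$$
By H\"older's inequality and since $p+1\geq n$,
$$
 |\nabla u_\zeta|\leq\Big(\sum_it_i|\nabla\phi_p(\cdot-x_i)|^{p+1}\Big)^{\frac1{p+1}}\leq\Big(\sum_i|\nabla\phi_p(\cdot-x_i)|^n\Big)^{\frac1n}.
$$
Hence $J(u_\zeta)\leq N\Theta+o(1)$. The map $\zeta\mapsto u_\zeta$ is continuous into $W^{1,n}_0(\Omega)$ by dominated convergence; at the zeros of $u_\zeta$ one uses the first inequality above. Moreover $\Psi(u_\zeta)$ is within distance $r$ of $\zeta$. So $\zeta\mapsto\Psi(u_\zeta)$ is homotopic in $\mathcal O$ to the inclusion $\iota:\mathcal B_N(K)\to\mathcal B_N$.

Suppose that $p$ is large and that $I$ contains no critical value. By the deformation lemma, $\zeta\mapsto u_\zeta$ is homotopic within $\{J\leq(N+\frac12)\Theta\}$ to a map into $\{J\leq(N-\frac12)\Theta\}$. By Lemma \ref{lmconc}, $\iota$ is then homotopic in $\mathcal O$ to a map into $\mathcal O'$, and hence to a map into $\mathcal B_{N-1}$. Composing with $\Pi$, we may take this homotopy inside $\mathcal B_N$.

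Now $\mathcal B_{N-1}$ contracts to a point inside $\mathcal B_N$, along the segments to a fixed Dirac mass. So the homotopy equivalence $\iota$ is null-homotopic, and $\mathcal B_N$ is contractible. This contradicts Lemma \ref{lmtop}.
\end{proof}

\end{document}
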